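\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bigO}{\mathcal{O}}

\title{Tree-tubings and Dyson--Schwinger equations via the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Borinsky, Dunne and Yeats, which describes the anomalous dimension of certain Dyson--Schwinger equations by a system of differential equations for labelled tubings of rooted trees. We build a candidate Green function from the generating series of the tubings and verify it with one application of the product rule. The proof uses no Hopf algebra, and it assumes neither the tubing expansion of the Green function nor the renormalization group equation. Both of these follow from the same argument.
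\end{abstract}

\maketitle

\section{Introduction}

Repeatedly inserting a one-loop propagator graph into one of its own edges leads to the Dyson--Schwinger equation
\begin{equation}\label{eq dse}
G(x,L)=1-x\,G(x,\partial_\rho)^{-1}(e^{L\rho}-1)F(\rho)\big|_{\rho=0}\,.
\end{equation}
The Laurent series $F$ is the \emph{Mellin transform} of the graph, and the \emph{anomalous dimension} $\gamma$ is defined by $G(x,L)=1-\gamma(x)L+\bigO(L^2)$. (Remark~\ref{rem signs} discusses the signs.) Borinsky, Dunne and Yeats \cite{BDY} considered
\begin{equation}\label{eq mellin}
F(\rho)=\frac{1}{\rho(1-a_1\rho)\cdots(1-a_m\rho)}
\end{equation}
with positive integers $a_1,\ldots,a_m$, not necessarily distinct. Up to scaling, this family contains the Yukawa and $\phi^3$ models of Broadhurst and Kreimer \cite{BK}. The main theorem of \cite{BDY} says that $\gamma$ counts labelled tubings of plane rooted trees, and that sorting these by their outermost label gives a system of first-order differential equations. Our purpose is to give a simpler proof of this result (Theorem~\ref{thm main}).

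The system itself comes from cutting a tubing in two. This step is easy, and we take it from \cite{BDY}. The difficulty is to show that the series obtained in this way is the anomalous dimension. For this, \cite{BDY} invokes the main theorem of Balduf, Cantwell, Ebrahimi-Fard, Nabergall, Olson-Harris and Yeats \cite{BCEFNOHY}, which expands $G$ over tubings. That theorem is proved by lifting the equation to the Connes--Kreimer Hopf algebra, solving it there, and computing the Feynman rules of every tree. Another route is to start from the renormalization group equation, which implies a closed equation for $\gamma$ \cite{KY,Bal,OHY}. One must then first prove that the solution of \eqref{eq dse} obeys the renormalization group equation, as is done Hopf-algebraically in \cite{KP,OHY}.

We replace these inputs by Proposition~\ref{prop exp}, whose proof consists of two short computations. The idea is to derive no properties of $G$ beyond its uniqueness. The generating series of labelled tubings defines a first-order differential operator $D$. The product rule gives
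\[
(e^{LD}1)\,(e^{LD}x)=x\,,
\]
and with this formula for the reciprocal one can substitute $e^{LD}1$ directly into \eqref{eq dse}. Remark~\ref{rem earlier} says which ingredients have appeared before. In Section~\ref{sec general}, which the main proof does not use, we show that the same argument gives the general tubing expansion of \cite{BCEFNOHY} for a single equation.

\section{Solving the Dyson--Schwinger equation by an operator exponential}

Let $K$ be a field of characteristic zero. We work in $R=K[L][[x]]$. In this section $F(\rho)=\sum_{i\geq0}c_i\rho^{i-1}$ has arbitrary coefficients in $K$. Define the power series
\[
f(\rho)=\rho F(\rho)\,,\qquad h(\rho)=(e^{L\rho}-1)F(\rho)=\sum_{n\geq0}h_n(L)\rho^n\,.
\]
Each $h_n$ is a polynomial, and the notation in \eqref{eq dse} means that
\begin{equation}\label{eq pairing}
V(x,\partial_\rho)h(\rho)\big|_{\rho=0}=\sum_{n\geq0}h_n(L)\,v_n(x)
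\qquad\text{for}\qquad V=\sum_{n\geq0}v_n(x)\frac{L^n}{n!}\in R\,.
\end{equation}
The coefficient of $x^n$ on the right of \eqref{eq dse} depends only on the coefficients of $x^0,\ldots,x^{n-1}$ in $G$. So \eqref{eq dse} has exactly one solution $G\in1+xR$, the \emph{perturbative solution}.

Given a series $T\in xK[[x]]$, consider the operator
\begin{equation}\label{eq D}
D=T(x)\,(2x\partial_x-1)\,.
\end{equation}
It is $K[L]$-linear and maps $x^nR$ into $x^{n+1}R$. Hence $D$ can be substituted for $\rho$ in any element of $K[L][[\rho]]$, and this substitution turns products into compositions. Expressions such as $D1$ and $f(D)x$ denote operators applied to the series $1$ and $x$. For instance, $D1=-T$.

\begin{prop}\label{prop exp}
If $T=f(D)x$, then the perturbative solution of \eqref{eq dse} is $G=e^{LD}1$. In particular, $\gamma=T$.
\end{prop}

\begin{proof}
Put $U=e^{LD}1$ and $V=e^{LD}x$. By the product rule,
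\[
\partial_L(UV)=(DU)V+U(DV)=2T\,(x\partial_x-1)(UV)\,.
\]
This determines the coefficient of $L^{n+1}$ in $UV$ from that of $L^n$. The coefficient of $L^0$ is $x$, which $x\partial_x-1$ annihilates, so all later coefficients vanish. Thus $xU^{-1}=V=\sum_{n\geq 0}(D^nx)L^n/n!$. Using \eqref{eq pairing} and then $f(D)x=T=-D1$, we obtain
\[
x\,U(x,\partial_\rho)^{-1}h(\rho)\big|_{\rho=0}
=h(D)x
=\sum_{i\geq1}\frac{L^i}{i!}D^{i-1}f(D)x
=-\sum_{i\geq1}\frac{L^i}{i!}D^i1
=1-U\,.
\]
So $U$ solves \eqref{eq dse}, and by uniqueness $G=U=1-TL+\bigO(L^2)$.
\end{proof}

\begin{remark}[Signs]\label{rem signs}
In \cite{BDY} the equation is printed as $G=1+x\cdots$, and the anomalous dimension is taken to be the coefficient of $L$. The solution of that equation is $G(-x,L)$ in our notation, so its coefficient of $L$ is $-\gamma(-x)$. All our results transfer by this substitution.

The substitution is needed for the statement in \cite{BDY} to hold literally. For \eqref{eq mellin}, two iterations of the equation with the plus sign give
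\[
1+xL-x^2\left((a_1+\cdots+a_m)L+\tfrac12L^2\right)+\bigO(x^3)\,,
\]
so the coefficient of $x^2L$ is negative. The missing factor $(-1)^{n-1}$ at order $x^n$ is present in \cite{BCEFNOHY}. With the signs of \eqref{eq dse}, $\gamma$ is exactly the positive series that appears in the differential equations and examples of \cite{BDY}.
\end{remark}

\section{Labelled tubings and the anomalous dimension}

We recall the objects to be counted from \cite{BCEFNOHY,BDY}. A \emph{plane rooted tree} is a rooted tree in which the children of each vertex are linearly ordered. A vertex $v$ with $d(v)$ children has $d(v)+1$ positions for a new child, called \emph{insertion places}. A tree with $n$ vertices therefore has $\sum_v(d(v)+1)=2n-1$ insertion places.

A \emph{tube} is a nonempty connected set of vertices, and its \emph{root} is its vertex nearest to the root of the tree. A (binary) \emph{tubing} of a tree $t$ is a set of tubes built recursively as follows. It contains the \emph{outer tube} $V(t)$, and nothing else if $t$ has one vertex. Otherwise, its remaining tubes are those of a tubing of each of the two components left by deleting some edge of $t$. Thus every tube with at least two vertices splits into two halves. The half that contains the root of that tube is called an \emph{upper tube}. The outer tube is not an upper tube.

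\begin{definition}
Fix disjoint alphabets $\Omega_1,\ldots,\Omega_m$ with $|\Omega_j|=a_j$. A \emph{compatible labeling} of a tubing puts a letter on each upper tube, in such a way that the indices of the alphabets weakly increase when the upper tubes with any given root are read from the inside out. A \emph{labelled tubing} is a plane rooted tree with a tubing and a compatible labeling. It has \emph{type} $j$ if its outermost label, the one on the upper half of the outer tube, lies in $\Omega_j$. The one-vertex tubing has type $0$.
\end{definition}

Let $L_j(x)$ be the generating series of labelled tubings of type $j$, with $x$ marking vertices.

\begin{thm}[{\cite[Proposition 3.3 and Theorem 3.5]{BDY}}]\label{thm main}
For the Mellin transform \eqref{eq mellin}, the anomalous dimension of \eqref{eq dse} is the generating series of all labelled tubings, and
\begin{align*}
\gamma(x)&=x+\sum_{k=1}^mL_k(x)\,,\\
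L_j(x)&=a_j\gamma(x)\left(2x\frac{d}{dx}-1\right)\left(x+\sum_{i=1}^jL_i(x)\right)\qquad\text{for }1\leq j\leq m\,.
\end{align*}
\end{thm}

\begin{proof}
The series $S_j=x+L_1+\cdots+L_j$ counts labelled tubings of type at most $j$. Put $T=S_m$ and define $D$ by \eqref{eq D}.

Take a labelled tubing $\tau$ of type $j\geq1$. Remove its outer tube and the edge joining the two halves of that tube. This gives
\begin{itemize}
\item the outermost label, a letter of $\Omega_j$;
\item a labelled tubing $\tau'$ of the half not containing the root;
\item a labelled tubing $\tau''$ of the upper half, together with the insertion place where the edge was attached.
\end{itemize}
These data determine $\tau$. Conversely, when arbitrary such data are glued together, the only new upper tube is the outer tube of $\tau''$. It shares its root with no tube of $\tau'$. The next upper tube inside it with the same root, if there is one, carries the outermost label of $\tau''$. So the glued labeling is compatible exactly when $\tau''$ has type at most $j$. Since $2x\partial_x-1$ multiplies $x^n$ by the number $2n-1$ of insertion places, we get
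\begin{equation}\label{eq cut}
L_j=a_j\,T\,(2x\partial_x-1)S_j=a_jDS_j\,.
\end{equation}
As $L_j=S_j-S_{j-1}$, this says that $S_j=(1-a_jD)^{-1}S_{j-1}$. Starting from $S_0=x$, we find
\[
T=(1-a_mD)^{-1}\cdots(1-a_1D)^{-1}x=f(D)x\,.
\]
Proposition~\ref{prop exp} now gives $\gamma=T$, and \eqref{eq cut} is the stated system.
\end{proof}

The proof also yields the single differential equation of \cite[Corollary 3.7]{BDY} and the renormalization group equation.

\begin{cor}
In the setting of Theorem~\ref{thm main},
\[
\prod_{j=1}^m\bigl[1-a_j\gamma\,(2x\partial_x-1)\bigr]\gamma=x
\qquad\text{and}\qquad
\partial_LG=\gamma\,(2x\partial_x-1)G\,.
\]
\end{cor}

\begin{proof}
Apply $f(D)^{-1}$ to $\gamma=f(D)x$, and differentiate $G=e^{LD}1$.
\end{proof}

\begin{example}
The $\phi^3$ model has $(a_1,a_2,a_3)=(2,3,6)$, so $f(\rho)=1+11\rho+85\rho^2+575\rho^3+\cdots$. Solving $T=f(D)x$ order by order gives
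\[
Dx=x^2+11x^3+376x^4+\cdots,\qquad D^2x=3x^3+88x^4+\cdots,\qquad D^3x=15x^4+\cdots,
\]
and $\gamma=x+11x^2+376x^3+20241x^4+\cdots$, as in \cite{BK,BDY}.
\end{example}

\begin{remark}[Earlier work]\label{rem earlier}
The formulas in Proposition~\ref{prop exp} are known properties of the solution. The identity $G=e^{LD}1$ is the integrated renormalization group equation. The equation $\gamma=f(D)x$ appears for two models in \cite{BK}, and as a general consequence of the renormalization group equation in \cite{Bal,OHY}, following \cite{KY}. Bellon \cite{Bel} obtained systems similar to that of Theorem~\ref{thm main}. The principle that both sides of a Dyson--Schwinger equation obey the same renormalization group equation is also known, and Bellon and Russo use it to derive that equation for a different system \cite{BR1,BR2}. Here we use $T=f(D)x$ as a \emph{sufficient} condition, which the tubings supply directly.

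Marie and Yeats \cite{MY} also verify a combinatorial candidate, indexed by connected chord diagrams. They prove two recurrences. The first corresponds to the renormalization group equation. The second plays the role of our identity $UV=x$ and is proved by encoding chord diagrams as binary trees; see \cite{HY} for a generalization and \cite{CYZ} for a proof using maps. In our argument the product rule makes a second decomposition unnecessary.
\end{remark}

\subsection{General Mellin transforms and insertion exponents}\label{sec general}

We finish by proving, in the same way, the expansion on which the proof in \cite{BDY} rests. Let $s\in K$, and let $F_k(\rho)=\sum_{i\geq0}c_{i,k}\rho^{i-1}$ for $k\geq1$. With the signs of \cite{BCEFNOHY}, the equation is
\begin{equation}\label{eq general}
G(x,L)=1+\sum_{k\geq1}x^kG(x,\partial_\rho)^{1+sk}H_k(\rho)\big|_{\rho=0}\,,
\qquad H_k(\rho)=(e^{L\rho}-1)F_k(\rho)\,.
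\end{equation}
As before, it has a unique solution in $1+xR$.

Let $\tau$ range over the unlabelled tubings of plane rooted trees $t$ whose vertices carry positive integer weights $w(v)$. Write $r$ for the root of $t$, $w(t)$ for its total weight, and $u(v)$ for the number of upper tubes with root $v$. (In the notation of \cite{BCEFNOHY,BDY}, $u(v)=b(v,\tau)-1$.) Set
\[
\omega(\tau)=x^{w(t)}\prod_{v}\binom{1+sw(v)}{d(v)}\prod_{v\neq r}c_{u(v),w(v)}\,.
\]

\begin{thm}[\cite{BCEFNOHY}]
The solution of \eqref{eq general} is
\[
G(x,L)=1+\sum_\tau\omega(\tau)\sum_{i=1}^{u(r)+1}c_{u(r)+1-i,\,w(r)}\frac{L^i}{i!}\,.
\]
\end{thm}

\begin{proof}
Let $A_{n,k}$ be the sum of $\omega(\tau)$ over the tubings with $u(r)=n$ and $w(r)=k$, so that $A_{0,k}=x^k$. This time put
\[
T=\sum_{n,k}c_{n,k}A_{n,k}\,,\qquad D=T\,(1+sx\partial_x)\,.
\]
Glue a tubing $\tau'$ into a tubing $\tau''$ of a tree $t''$, as in the proof of Theorem~\ref{thm main}. The value of $u$ goes up by one at the root of $t''$ and is unchanged elsewhere. The root of $\tau'$ now contributes its factor $c_{u,w}$, so the sum over $\tau'$ gives $T$. Since $(d+1)\binom{\mu}{d+1}=(\mu-d)\binom{\mu}{d}$, the sum over insertion places multiplies $\omega(\tau'')$ by
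\[
\sum_{v\in V(t'')}\bigl(1+sw(v)-d(v)\bigr)=1+sw(t'')\,.
\]
Hence $A_{n+1,k}=DA_{n,k}$, and so $A_{n,k}=D^nx^k$.

Let $U=e^{LD}1$ and $V_k=x^kU^{1+sk}$. Both $\partial_LV_k$ and $DV_k$ equal $(1+sk)x^kU^{sk}DU$, and $V_k=x^k$ at $L=0$. Therefore $V_k=e^{LD}x^k$. By \eqref{eq pairing} and $T=D1$, the right side of \eqref{eq general} evaluated at $U$ is
\[
1+\sum_kH_k(D)x^k
=1+\sum_{i\geq1}\frac{L^i}{i!}D^{i-1}\sum_{n,k}c_{n,k}D^nx^k
=1+\sum_{i\geq1}\frac{L^i}{i!}D^{i-1}T=U\,.
\]
Thus $G=U=1+\sum_{n,k}A_{n,k}\,[\rho^n]H_k(\rho)$. This is the stated formula, because $[\rho^n]H_k(\rho)=\sum_{i=1}^{n+1}c_{n+1-i,k}L^i/i!$.
\end{proof}

The Hopf-algebraic proof gives one further piece of information, which our argument does not address and Theorem~\ref{thm main} does not need: it identifies the contribution of each individual Feynman graph with a sum over tubings.

\end{document}
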